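\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,natbib,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\one}{\mathbb{I}}
\newcommand{\val}{\textup{val}}
\newcommand{\pos}{\textup{pos}}
\newcommand{\sw}{\textup{SW}}
\newcommand{\OPT}{\textup{OPT}}
\newcommand{\ALG}{\textup{ALG}}
\newcommand{\AVG}{\textup{AVG}}
\newcommand{\IMP}{\textup{IMP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\post}{\textsc{Posterior}}
\newcommand{\ladder}{\textsc{Ladder}}
\newcommand{\probe}{\textsc{Probe}}
\newcommand{\search}{\textsc{ProbeSearch}}

\title{\bf One query is enough:\\Average distortion for all value distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

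\begin{abstract}
The {\em average distortion} of a voting mechanism compares the expected social welfare of the best alternative with that of the winner when the agents' values are random. Caragiannis and Fehrs showed that one value query per agent gives average distortion at most $27$ if the values are drawn independently from a known binary distribution. They asked whether a few queries give constant average distortion for general distributions, and whether the distribution has to be known.

We answer both questions. One query per agent gives average distortion at most $3/2$ for {\em every} known distribution. A deterministic one-query mechanism that has {\em no information} about the distribution achieves at most $25$. We then drop the independence of the values and assume only that the rankings are uniformly random. With $m$ alternatives, the optimal average distortion of randomized one-query mechanisms becomes $\Theta(\log\log m/\log\log\log m)$, and $\Theta(\log\log m)$ queries per agent are necessary and sufficient for constant average distortion. The lower bounds hold even for unit-sum or unit-range valuations.
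\end{abstract}

\section{Introduction}
A ranked ballot tells us which of two alternatives an agent prefers, but not by how much. A rule that sees only rankings may therefore elect an alternative of low {\em social welfare}, which is the sum of the agents' values for it. \citet{PR06} proposed to measure this loss by the {\em distortion}, the worst-case ratio between the optimal social welfare and that of the winner.

\citet{ABFV21} allowed a mechanism to supplement the rankings with {\em queries}, each of which reveals the value of one agent for one alternative. The worst-case power of deterministic queries is now well understood. With $m$ alternatives, $k$ queries per agent give distortion $O(km^{1/k})$~\citep{ES25}. Constant distortion requires $\Omega(\log m)$ queries per agent~\citep{CF23}, and \citet{AFV26} recently proved that this many suffice.

\citet{CF23} asked how much easier the problem is on random electorates. They draw all values independently from a distribution $F$, which makes the rankings uniformly random ({\em impartial culture}). Their {\em average distortion} is the ratio between the expected optimal social welfare and the expected social welfare of the winner. Without queries, it can be $\Omega(m)$. Their main theorem states that one query per agent reduces it to at most $27$ when $F$ is known and supported on $\{0,1\}$. For a known $F$ with mean $\mu$ and variance $\sigma^2$, they give a randomized one-query mechanism with average distortion $O(\log m+\log(\sigma^2/\mu^2))$. We know of no later improvement of these bounds. Their main open problem is to obtain a constant for general distributions with few queries. They also ask about unknown distributions, and about correlated values such as unit-sum and unit-range valuations.

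\subsection{Overview of our contribution}
In Section~\ref{sec:known}, we solve the main open problem with a single query. Mechanism \post\ asks each agent for the value of her top-ranked alternative and elects an alternative of highest conditional expected welfare. Its average distortion is at most $3/2$ for all numbers of agents and alternatives and all distributions with finite mean. The distributions may even differ between agents. With $k$ queries per agent, the bound becomes $1+O(1/\sqrt k)$. The proof replaces true values by conditional expectations, one agent at a time, and controls each replacement by a correlation inequality.

In Section~\ref{sec:unknown}, we remove the knowledge of $F$. Mechanism \ladder\ is deterministic and queries each agent once, at a position that depends only on the numbers of agents and alternatives. Its average distortion is at most $25$ for all distributions simultaneously. By the $\Omega(m)$ lower bound above, the query cannot be dispensed with in either result.

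The remaining hypothesis is the independence of an agent's values, and it is natural to ask whether uniformly random rankings alone are enough. They are not, and we determine the loss. In Section~\ref{sec:correlated}, we give two randomized mechanisms that work in every impartial culture electorate and know nothing about the distribution of the values. The first makes one query per agent and has average distortion $O(\log\log m/\log\log\log m)$. The second makes $O(\log\log m)$ queries per agent and has constant average distortion. In Section~\ref{sec:lower}, we show that both are asymptotically optimal, even among mechanisms that know the distribution and face unit-sum or unit-range valuations.

\subsection{Further related work}
The model with independent values is due to \citet{BCHLPS15}, who showed that the best voting rule without queries scores each position by its expected value. \post\ applies the same principle after the queries. \citet{GKPSZ23} study distribution-independent rules in this model, without queries, and compare them with the best ordinal rule. Prior-independent mechanisms for matching are studied by \citet{CGH26}. For the wider literature, see the survey of \citet{AFSV21}.

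Several of our ingredients have precedents. Maximizing the welfare that the answers imply is the approach of \citet{ABFV21} and \citet{CF23}. Our analysis of \ladder\ is guided by the estimates of \citet{L97} for moments of sums of independent random variables, although we do not use them. Choosing a scale at random appears in \citet{CF23} and \citet{AFV26}. The latter prove that the optimal worst-case distortion of randomized $k$-query mechanisms for matching $n$ agents is $\Theta(\beta/\log(1+\beta))$, with $\beta=(\log n)/k$. Our lower bound has the same form with $\log m$ in place of $n$. Like theirs, and like the bucket construction of \citet{CF23}, it hides high values in blocks of consecutive positions.

\section{Preliminaries}\label{sec:prelim}
There is a set $N$ of $n$ agents and a set $A$ of $m\ge2$ alternatives. We write $L=\ln m$ throughout. Agent $i$ has a value $\val_i(a)\ge0$ for each $a\in A$ and ranks the alternatives by non-increasing value. The position of $a$ in her ranking is $\pos_i(a)$, and her {\em sorted values} are $x_i(1)\ge\dots\ge x_i(m)$. Thus $\val_i(a)=x_i(\pos_i(a))$. The social welfare of $a$ is $\sw(a)=\sum_i\val_i(a)$. A mechanism sees the {\em profile} of all rankings, makes queries, and returns a winner $w$. Querying agent $i$ at position $r$ reveals $x_i(r)$.

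In an {\em impartial culture electorate}, the rankings are uniformly random, independent of each other, and independent of the sorted values. The sorted values may have any joint distribution with finite expectations. The model of \citet{CF23} is the special case in which all values are drawn independently from $F$ and ties are broken uniformly at random. We define
$$\OPT=\E\Big[\max_a\sw(a)\Big],\qquad \ALG=\E[\sw(w)],\qquad \AVG=\frac1m\sum_a\E[\sw(a)].$$
The {\em average distortion} of a mechanism on a family of electorates is the supremum of $\OPT/\ALG$ over the members with $\OPT>0$.

We call a mechanism {\em positional} if it works as follows. It chooses the positions to query using only its random bits and earlier answers, without looking at the profile. The {\em implied value} of agent $i$ for $a$ is the largest answer she gave at a position $r\ge\pos_i(a)$, or $0$ if there is none. The mechanism returns an alternative that maximizes the sum of the implied values, called its {\em implied welfare}. Ties are broken by a fixed order of $A$. We denote the expected maximum implied welfare by $\IMP$.

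The next three lemmas are proved in Appendix~\ref{app:tools}.

\begin{lemma}\label{lem:positional}
In any impartial culture electorate, a positional mechanism has $\ALG\ge\max\{\IMP,\AVG\}$.
\end{lemma}

\begin{lemma}\label{lem:mgf}
Let $\theta>0$. For each $a\in A$, let $(Z_{ia})_{i\in N}$ be independent bounded random variables with $\sum_i\E[e^{\theta Z_{ia}}-1]\le B$. Then $\E[\max_a\sum_iZ_{ia}]\le(L+B)/\theta$.
\end{lemma}

\begin{lemma}\label{lem:collision}
Let $S_1,S_2,\dots$ be independent random subsets of $A$ with $\Pr[a\in S_i]=d_i$ and $\Pr[a,b\in S_i]\le d_i^2$ for all $a\ne b$. Let $B_1,\dots,B_K$ be disjoint finite sets of indices, and let
$\lambda=m\prod_{\ell=1}^K\big(1-\prod_{i\in B_\ell}(1-d_i)\big)$.
With probability at least $\lambda/(1+\lambda)$, some alternative belongs to $\bigcup_{i\in B_\ell}S_i$ for every $\ell$.
\end{lemma}

The set of the top $r$ alternatives of an agent satisfies the hypothesis of Lemma~\ref{lem:collision} with $d_i=r/m$.

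We also use two standard facts. The inequality of \citet{H60} states that $\E[fg]\le\E[f]\E[g]$ for bounded functions $f,g$ of independent real random variables if, in each variable, one of them is non-decreasing and the other is non-increasing. Next, if $Z$ is a sum of independent random variables in $[0,c]$, Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Var Z\le c\E[Z]\qquad\text{and}\qquad\Pr\big[Z<\E[Z]/2\big]\le 4c/\E[Z].
\end{equation}

\section{Average distortion $3/2$ with a single query per agent}\label{sec:known}
In this section, all values are independent, and those of agent $i$ follow a known distribution $F_i$.

\begin{definition}[mechanism \post]
Mechanism $\post_k$ queries each agent at positions $1,\dots,\min\{k,m\}$. It returns an alternative that maximizes the conditional expectation of the social welfare, given the profile and the answers.
\end{definition}

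\begin{theorem}\label{thm:known}
For all $n$ and $m$, and all distributions $F_1,\dots,F_n$ with finite means, $\post_1$ has average distortion at most $3/2$.
\end{theorem}

\begin{proof}
We may assume that each $F_i$ has finite support. Indeed, round every value $z$ down to $\min\{\ell,2^{-\ell}\lfloor2^\ell z\rfloor\}$. The rankings are consistent with the rounded values and break their ties uniformly. The mechanism for the rounded values can be run on rounded answers, and $\post_k$ is at least as good as any mechanism that makes the same queries. As $\ell\to\infty$, the rounded optimum converges to $\OPT$ by monotone convergence.

Consider a single agent with values $X_a$ and sorted values $x(1),\dots,x(m)$. Let $\G$ denote some information about her, including her ranking, and let $\phi_{a,t}=\Pr[X_a\le t\mid\G]$. For a vector $c\in\mathbb R^A$, let $a^*$ be the first maximizer of $c_a+X_a$ in a fixed order of $A$. We call $\G$ {\em $\delta$-accurate} if, for all $c$, $a$, and $t$ with $\Pr[X_a>t]>0$,
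\begin{equation}\label{eq:accurate}
\E\big[\one\{a^*=a\}\,\phi_{a,t}\mid X_a>t\big]\le\delta\cdot\Pr[a^*=a\mid X_a>t].
\end{equation}

\begin{lemma}\label{lem:hybrid}
Let $\delta<1$. If $\delta$-accurate information about each agent can be computed from her ranking and her answers, then $\post_k$ has average distortion at most $1/(1-\delta)$.
\end{lemma}

\begin{proof}
Let $\gamma=1/(1-\delta)$ and $Y_a=\E[X_a\mid\G]=\int_0^\infty(1-\phi_{a,t})\,dt$. By (\ref{eq:accurate}),
$$\E[Y_{a^*}]\ge\int_0^\infty\sum_a\E\big[\one\{a^*=a,\ X_a>t\}(1-\phi_{a,t})\big]\,dt\ge(1-\delta)\E[X_{a^*}].$$
Hence, for every $c$,
\begin{equation}\label{eq:swap}
\E\Big[\max_a(c_a+X_a)\Big]\le\E[c_{a^*}+\gamma Y_{a^*}]\le\E\Big[\max_a(c_a+\gamma Y_a)\Big].
\end{equation}
Write $Y_{ia}$ for the variable $Y_a$ of agent $i$. For $i=1,\dots,n$, condition on all other agents and apply (\ref{eq:swap}) with $c_a=\sum_{j<i}\gamma Y_{ja}+\sum_{j>i}\val_j(a)$. Chaining these inequalities gives $\OPT\le\gamma\E[\max_a\sum_iY_{ia}]$. As the agents are independent, the last expectation is the expected welfare of a maximizer of $\sum_iY_{ia}$. Mechanism $\post_k$ does at least as well.
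\end{proof}

Let $\G$ consist of the ranking and $x(1)$. We will show that $\G$ is $1/3$-accurate. Fix $c$, $a$, and $t$, and write $\phi=\phi_{a,t}$ and $q=\Pr[X_a>t]$. We may assume $0<q<1$, since $\phi=0$ when $q=1$. Let $H$ be the number of values above $t$. Since the ranking is independent of the sorted values,
$$\phi=f(\pos(a),x(1)),\qquad\text{where}\quad f(r,v)=\Pr[H<r\mid x(1)=v].$$
The next lemma bounds $\phi$ on average. It is proved in Appendix~\ref{app:third}.

\begin{lemma}\label{lem:third}
For every finitely supported distribution with $0<q<1$, we have $\E[\phi\mid X_a>t]\le1/3$.
\end{lemma}

It remains to show that the event $a^*=a$ does not bias $\phi$ upwards. Let $v_1>\dots>v_d$ be the support, let $u_0=0$ and $u_h=\Pr[X_a\ge v_h]$, and let $I_h=[u_{h-1},u_h)$. We generate the agent from independent uniform variables $U_b\in[0,1)$. Set $X_b=v_h$ when $U_b\in I_h$, and rank the alternatives by increasing $U_b$. Then $X_a>t$ if and only if $U_a<q$.

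We generate the variables $U_b$ with $b\ne a$ as follows. Draw their minimum $W$ and a uniformly random $b^\circ\ne a$. Set $U_{b^\circ}=W$, and set $U_b=W+(1-W)\zeta_b$ for the remaining alternatives, with independent uniform $\zeta_b$. The indicator of $a^*=a$ is non-increasing in $U_a$ and non-decreasing in $W$ and in each $\zeta_b$. The position of $a$ is monotone in the opposite direction in each of these variables.

Condition on $U_a<q$, on $W\in I_h$, and on $b^\circ$. The variables $U_a$, $W$, and $\zeta_b$ remain independent. If $\pos(a)=1$, then $x(1)>t$ and $\phi=0$. Otherwise $x(1)=v_h$ and $\phi=f(\pos(a),v_h)$. So $\phi$ is a non-decreasing function of $\pos(a)$, and Harris's inequality applies. By symmetry, the conditional mean of $\phi$ does not depend on $b^\circ$. With
$$\omega_h=\Pr[W\in I_h],\quad\sigma_h=\Pr[a^*=a\mid U_a<q,\ W\in I_h],\quad\beta_h=\E[\phi\mid U_a<q,\ W\in I_h],$$
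we obtain
\begin{equation}\label{eq:harris}
\E[\one\{a^*=a\}\,\phi\mid U_a<q]\le\sum_h\omega_h\sigma_h\beta_h.
\end{equation}
Monotonicity in $W$ also gives $\sigma_1\le\dots\le\sigma_d$.

We claim that, for every $h$,
\begin{equation}\label{eq:tail}
\E[\phi\mid U_a<q,\ W\ge u_{h-1}]\le1/3.
\end{equation}
If $U_a<u_{h-1}\le W$, then $a$ is top-ranked and $\phi=0$. The remaining event is that $U_a<q$ and all values are at most $v_h$. Conditioning on all values being at most $v_h$ leaves them independent, with a truncated distribution, and does not change $f(r,v)$ for $v\le v_h$. So Lemma~\ref{lem:third}, applied to the truncated distribution, proves (\ref{eq:tail}).

Inequality (\ref{eq:tail}) says that $\sum_{\ell\ge h}\omega_\ell(\beta_\ell-1/3)\le0$. With $\sigma_0=0$, summation by parts gives
$$\sum_h\omega_h\sigma_h(\beta_h-1/3)=\sum_h(\sigma_h-\sigma_{h-1})\sum_{\ell\ge h}\omega_\ell(\beta_\ell-1/3)\le0.$$
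Since $\sum_h\omega_h\sigma_h=\Pr[a^*=a\mid U_a<q]$, this and (\ref{eq:harris}) yield (\ref{eq:accurate}) with $\delta=1/3$. The theorem follows from Lemma~\ref{lem:hybrid}.
\end{proof}

The same method shows that a number of queries independent of $n$, $m$, and the distributions brings the average distortion arbitrarily close to $1$. The proof is in Appendix~\ref{app:k}.

\begin{theorem}\label{thm:k}
Under the assumptions of Theorem~\ref{thm:known}, $\post_k$ has average distortion $1+O(1/\sqrt k)$, with an absolute implied constant.
\end{theorem}

\section{Constant average distortion without knowing the distribution}\label{sec:unknown}
Now all values are drawn independently from one unknown distribution $F$. The best alternative may owe its welfare to one huge value, to $K$ large values for some $K=O(\log m)$, or simply to the mean of $F$. Lemma~\ref{lem:positional} takes care of the mean. For the rest, our mechanism reserves a group of agents for each scale $K$. The group sizes form a geometric sequence, so all scales can be served at once.

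\begin{definition}[mechanism \ladder]
Let $\kappa\ge1$ be the largest power of two that is at most $\max\{1,\min\{n/4,L/6\}\}$, and let $b=\lfloor n/(4\kappa)\rfloor$. For each $K\in\{2,4,\dots,\kappa\}$, reserve a separate group of $Kb$ agents and query them at position $\lceil mp_K\rceil$, where $p_K=1.01\,m^{-1/K}/b$. Query all other agents at position $1$. \ladder\ is the positional mechanism that makes these queries.
\end{definition}

If $\kappa=1$, no groups are reserved. Otherwise, $b\ge1$, $n/b\le8\kappa$, and $m^{-1/K}\le e^{-6}$ for every group. The groups contain $(2\kappa-2)b\le n/2$ agents in total.

\begin{theorem}\label{thm:unknown}
For all $n$ and $m$, and every distribution $F$ with finite mean, \ladder\ has average distortion at most $25$.
\end{theorem}

\begin{proof}
Let $X\sim F$ have mean $\mu>0$, and let $q(t)=\Pr[X>t]$. Our benchmark is $\tau=\frac{e}{e-1}\IMP>0$. We show that $\tau$ controls the tail of $F$ at every relevant scale.

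\begin{lemma}\label{lem:top}
It holds that $nm\E[(X-\tau)_+]\le2\tau$.
\end{lemma}

\begin{proof}
Let $n_0\ge n/2$ be the number of agents outside the groups. The maximum implied welfare is at least the largest of their $n_0m$ values. Thus
$$\IMP\ge\int_0^\infty\big(1-(1-q(t))^{n_0m}\big)\,dt\ge(1-1/e)\int_0^\infty\min\{1,n_0m\,q(t)\}\,dt,$$
so the last integral is at most $\tau$. Since $q$ is non-increasing, this forces $n_0m\,q(t)\le1$ for all $t>\tau$. Therefore $n_0m\int_\tau^\infty q(t)\,dt\le\tau$.
\end{proof}

\begin{lemma}\label{lem:rung}
For every $K\in\{2,4,\dots,\kappa\}$, it holds that $q(\tau/K)<6p_K$.
\end{lemma}

\begin{proof}
Let $t=\tau/K$, $p=p_K$, and $r=\lceil mp\rceil$, and suppose that $q(t)\ge6p$. We define a set $S_i$ for each agent $i$ of group $K$, and let $C$ be the maximum number of these sets that contain a common alternative.

If $mp\ge1/2$, let $S_i$ consist of her top $r$ alternatives. Here $r\le2mp$, so $q(t)\ge3r/m$. The number of her values above $t$ therefore stochastically dominates the maximum of three independent binomial variables with parameters $m$ and $r/m$. Each of these has median $r$, since a binomial variable with an integer mean has this mean as its median~\citep{KB80}. Hence $x_i(r)>t$ with probability at least $7/8$. As the sorted values are independent of the profile, $\IMP\ge\frac78t\E[C]$.

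If $mp<1/2$, then $r=1$. Let $S_i$ consist of her top-ranked alternative if $x_i(1)>t$, and let it be empty otherwise. Then $\IMP\ge t\E[C]$, and $\Pr[a\in S_i]\ge(1-e^{-6mp})/m\ge p$.

In both cases, Lemma~\ref{lem:collision} applies with $d_i\ge p$. Split the group into $K$ blocks of $b$ agents. A block covers a given alternative with probability at least $1-e^{-bp}\ge m^{-1/K}$, because $1-e^{-1.01z}\ge z$ for $0\le z\le e^{-6}$. Using all $K$ blocks, we get $\lambda\ge1$ and $\Pr[C\ge K]\ge1/2$. Using $K-1$ blocks, we get $\lambda\ge e^6$ and $\Pr[C\ge K-1]\ge0.99$. So $\E[C]\ge0.99(K-1)+0.5\ge0.74K$. This gives $\IMP\ge\frac78\cdot0.74\,\tau>(1-1/e)\tau=\IMP$, a contradiction.
\end{proof}

Let $Y=\min\{X,\tau\}$, $\theta=L/(4\tau)$, and $\eta=\E[(e^{\theta Y}-1)\one\{Y>\tau/\kappa\}]$. If $\kappa=1$, then $\eta=0$. Otherwise, $e^{\theta Y}\le m^{1/(2K)}$ whenever $Y\in(\tau/K,2\tau/K]$. Lemma~\ref{lem:rung} and $L/(2K)\ge3\kappa/K$ then give
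\begin{equation}\label{eq:eta}
n\eta\le\frac{6.06\,n}{b}\sum_{K}m^{-1/(2K)}\le6.06\cdot8\kappa\sum_{j\ge1}e^{-3j}\le0.43L.
\end{equation}
By Lemma~\ref{lem:top}, capping all values at $\tau$ reduces $\OPT$ by at most $2\tau$. By the maximality of $\kappa$, one of the following cases applies.

\paragraph{Case 1: $n<8\kappa$.} The values that are at most $\tau/\kappa$ contribute at most $8\tau$ to any alternative. We apply Lemma~\ref{lem:mgf} and (\ref{eq:eta}) to the other capped values and obtain
$$\OPT\le2\tau+8\tau+1.43L/\theta=15.72\,\tau\le25\cdot\IMP.$$

\paragraph{Case 2: $L<12\kappa$.} Now $\theta\tau/\kappa<3$. Since $e^z-1\le6.4z$ on $[0,3]$, we have $\E[e^{\theta Y}-1]\le6.4\,\theta\mu+\eta$. Lemma~\ref{lem:mgf} and (\ref{eq:eta}) give
$$\OPT\le2\tau+1.43L/\theta+6.4\,n\mu\le12.3\cdot\IMP+6.4\cdot\AVG.$$

In both cases, $\OPT\le25\cdot\ALG$ by Lemma~\ref{lem:positional}.
\end{proof}

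\section{Randomized mechanisms for correlated values}\label{sec:correlated}
We now turn to arbitrary impartial culture electorates. We assume that $m$ exceeds a suitable absolute constant; for smaller $m$, returning a fixed alternative has constant average distortion.

It suffices to treat deterministic sorted values, as the general case follows by conditioning. The choices of our mechanisms do not change when all values are scaled, so in the analysis we normalize $\OPT=3L$. Let $p_i(z)$ be the fraction of positions $r$ with $x_i(r)\ge z$.

Both proofs use the following classification. Fix $s\ge1$ and a function $g$ with $g(z)\ge8z$ for $z\ge s$. A value $z$ of agent $i$ is {\em small} if $z<s$. It is {\em common} if $z\ge s$ and $p_i(z)\ge e^{-g(z)}$, and {\em rare} otherwise. Let $z_i$ be her largest common value, or $0$ if she has none. For an integer $h\ge1$, let $p_{i,h}=p_i(z)$, where $z$ is her smallest rare value in $[h,h+1)$, and let $p_{i,h}=0$ if she has none.

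\begin{lemma}\label{lem:three}
At least one of the following holds:
\begin{enumerate}
\item[(i)] $\AVG\ge\frac{s}{e^s-1}\cdot\frac L2$;
\item[(ii)] $\sum_iz_i\ge L$;
\item[(iii)] $\sum_ip_{i,h}\ge Le^{-3h}$ for some integer $h\ge\lfloor s\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all three fail. The common values contribute less than $L$ to any alternative. Let $Z_{ia}$ equal $\val_i(a)$ if this value is small or rare, and $0$ otherwise. Then
$$\sum_i\E[e^{Z_{ia}}-1]\le\frac{e^s-1}{s}\AVG+\sum_{h\ge1}e^{h+1}\sum_ip_{i,h}\le\frac L2+\frac{eL}{e^2-1}<L.$$
Lemma~\ref{lem:mgf} with $\theta=1$ gives $\OPT<3L$, a contradiction.
\end{proof}

The {\em density} of a query at position $r$ is $r/m$. Once the random bits of a positional mechanism are fixed, so are its queries and answers, while the profile is still uniformly random.

\begin{lemma}\label{lem:certify}
Fix the random bits. Consider some queries to distinct agents, with densities $d_i$ and answers at least $t_i$. Let $J^*$ be the expected maximum implied welfare, over the random profile.
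\begin{enumerate}
\item[(a)] If $\prod_id_i\ge1/m$, then $J^*\ge\frac12\sum_it_i$.
\item[(b)] Suppose that $t_i\ge t$ and $d_i\le\delta\le1$ for all these queries, and that $\sum_id_i\ge2\delta K$ for a positive integer $K\le L/\ln(2/\delta)$. Then $J^*\ge Kt/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:collision} with one agent per block. For (b), greedily form $K$ blocks, each of total density in $[\delta,2\delta]$. Each block covers a given alternative with probability at least $1-e^{-\delta}\ge\delta/2$, so Lemma~\ref{lem:collision} applies with $\lambda\ge1$.
\end{proof}

When $p_{i,h}>0$, the {\em $h$-position} of agent $i$ is the largest power of two that is at most $mp_{i,h}$. A query there has answer at least $h$ and density in $[p_{i,h}/2,p_{i,h}]$.

\begin{lemma}\label{lem:sample}
Suppose that (iii) holds for some $h\le L/48$, and that $p_{i,h}\le e^{-4h}L^{-4}$ for all $i$. Suppose also that the agents with $p_{i,h}>0$ are queried at their $h$-positions independently, each with probability at least $1/(6L)$. Then $\IMP\ge\frac{L}{24}\cdot\frac{h}{h+\ln L}$.
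\end{lemma}

\begin{proof}
The total density of these queries has mean at least $e^{-3h}/12$. By (\ref{eq:cheb}), it is at least $e^{-3h}/24$ with probability at least $1/2$. In that event, Lemma~\ref{lem:certify}(b) applies with $t=h$, $\delta=e^{-3h}L^{-2}$, and $K=\lfloor L/(3h+3\ln L)\rfloor\ge L/(6(h+\ln L))$.
\end{proof}

\subsection{A single query per agent}
Let $D=\ln L/\ln\ln L$ and $y_j=8D^j\ln L$ for $j\ge0$. Let $J$ be the least index with $y_J\ge L$. Since $\ln D\sim\ln\ln L$, we have $J+1\le2D$.

\begin{definition}[mechanism \probe]
Independently for each agent, the positional mechanism \probe\ makes one of the following queries, each with probability $1/3$:
\begin{itemize}
\item at position $1$;
\item at position $\lceil me^{-y_j}\rceil$, for a uniformly random $j\in\{0,\dots,J\}$;
\item at a uniformly random power of two in $[1,m]$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:probe}
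Mechanism \probe\ has average distortion $O(\log\log m/\log\log\log m)$ in every impartial culture electorate.
\end{theorem}

\begin{proof}
Suppose that $\ALG<L/(144D)$. By Lemma~\ref{lem:positional}, the same bound holds for $\IMP$ and $\AVG$. Since $\IMP\ge x_i(1)/3$ for every $i$, all values are below $L/(48D)$.

Let $s=\ln\ln L$, and let $g(z)$ be the largest $y_j$ that is at most $8Dz$. For $z\ge s$, this is well defined and
$$\max\{8z,8\ln L\}\le g(z)\le8Dz.$$
We derive a contradiction in each case of Lemma~\ref{lem:three}. Case (i) gives $\AVG\ge L/(2D)$ directly.

In case (ii), call an agent with $z_i>0$ {\em lucky} if she is queried at position $\lceil me^{-g(z_i)}\rceil$. Her answer is then at least $z_i$. As $g(z_i)\le L$, she is lucky with probability at least $1/(6D)$. By (\ref{eq:cheb}), the sum of $z_i$ over the lucky agents is at least $L/(12D)$ with probability at least $1/2$. In that event, choose a subset of them whose sum lies in $[L/(12D),L/(8D)]$. This subset has $\sum_ig(z_i)\le L$, so Lemma~\ref{lem:certify}(a) applies. Hence $\IMP\ge L/(48D)$.

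In case (iii), we have $s/2\le h\le L/48$ and $p_{i,h}\le e^{-4h}L^{-4}$. There are at most $2L$ powers of two in $[1,m]$, so Lemma~\ref{lem:sample} applies. Since $h/(h+\ln L)\ge1/(1+2D)$, it gives $\IMP\ge L/(72D)$.

We conclude that $\OPT\le432D\cdot\ALG$.
\end{proof}

\subsection{Constant average distortion}
With more queries, we can afford to try all scales of common values. For rare values, we use a sample to select one threshold, and then locate it by binary search.

\begin{definition}[mechanism \search]
Let $R$ be the set of powers of two in $[1,mL^{-4}]$. The positional mechanism \search\ makes the following queries.
\begin{enumerate}
\item It queries each agent at the positions $\lceil m\exp(-8\cdot2^j)\rceil$ for $0\le j\le\lceil\log_2L\rceil$, and at all powers of two in $[mL^{-4}/2,m]$.
\item It queries each agent $i$ at an independent uniformly random position $r_i\in R$.
\item Let $\widehat M(t)=|R|\sum_i\frac{r_i}{m}\one\{x_i(r_i)\ge t\}$. For each integer $1\le h\le\ln L$, let $t_h$ be the largest $t>0$ with $\widehat M(t)\ge Le^{-3h}/8$, or $0$ if there is none. Let $\hat h$ maximize $t_h/h$. For each agent $i$, the mechanism uses binary search to find and query the largest $r\in R$ with $x_i(r)\ge t_{\hat h}$, if there is one.
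\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:search}
Mechanism \search\ makes $O(\log\log m)$ queries per agent and has constant average distortion in every impartial culture electorate.
\end{theorem}

\begin{proof}
Each step makes $O(\log L)$ queries per agent. Suppose that $\ALG<L/144$. As step 1 queries position $1$, all values are below $L/144$. Let $s=1$, and let $g(z)$ be the smallest number of the form $8\cdot2^j$ that is at least $8z$. We again derive a contradiction in each case of Lemma~\ref{lem:three}.

Case (i) gives $\AVG\ge L/4$. In case (ii), choose a set of agents with $z_i>0$ and $\sum_iz_i\in[L/32,L/16]$. Since $g(z_i)\le16z_i$, step 1 and Lemma~\ref{lem:certify}(a) give $\IMP\ge L/64$. In case (iii), we have $p_{i,h}\le e^{-8h}$. If $h>\ln L$, step 2 and Lemma~\ref{lem:sample} give $\IMP\ge L/48$.

It remains to consider case (iii) with $h\le\ln L$. For any integer $1\le\ell\le\ln L$, Lemma~\ref{lem:certify}(b) with $\delta=e^{-3\ell}/64$ and $K=\lfloor L/(8\ell)\rfloor$ yields the following statement.
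\begin{quote}
$(*)$ If some queries to distinct agents have answers at least $t$, densities at most $e^{-3\ell}/64$, and total density at least $Le^{-3\ell}/32$, then $J^*\ge tL/(32\ell)$.
\end{quote}
Suppose first that the agents with $p_{i,h}\ge L^{-4}$ contribute at least half of $\sum_ip_{i,h}$. Step 1 queries their $h$-positions, so $(*)$ with $t=\ell=h$ gives $\IMP\ge L/32$.

Otherwise, let $d_i(t)$ be the density of the largest $r\in R$ with $x_i(r)\ge t$, or $0$ if there is none, and let $M(t)=\sum_id_i(t)$. The agents with $0<p_{i,h}<L^{-4}$ have their $h$-positions in $R$, so $M(h)\ge Le^{-3h}/4$. For each $t$, the estimate $\widehat M(t)$ is a sum of independent variables in $[0,2L^{-3}]$, and its mean lies in $[M(t),2M(t)]$. By (\ref{eq:cheb}), we have $t_h\ge h$ except with probability $32/L$.

Next, fix an integer $1\le\ell\le\ln L$ and consider the set of all $t>0$ with $M(t)<Le^{-3\ell}/32$. The functions $M$ and $\widehat M$ are non-increasing and can change only at the finitely many values of the agents. So the supremum of $\widehat M$ over this set is attained at a point that does not depend on the sample. At that point, $\widehat M$ has mean less than $Le^{-3\ell}/16$. By Chebyshev's inequality, it reaches $Le^{-3\ell}/8$ with probability at most $32/L$. Outside this event, $t_\ell>0$ implies $M(t_\ell)\ge Le^{-3\ell}/32$.

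By a union bound, with probability at least $1/2$ we have both $t_{\hat h}/\hat h\ge1$ and $M(t_{\hat h})\ge Le^{-3\hat h}/32$. The queries found in step 3 have densities $d_i(t_{\hat h})\le L^{-4}\le e^{-3\hat h}/64$. So $(*)$ with $\ell=\hat h$ and $t=t_{\hat h}$ applies, and $\IMP\ge L/64$.

We conclude that $\OPT\le432\cdot\ALG$.
\end{proof}

\section{A lower bound for correlated values}\label{sec:lower}
Valuations are {\em unit-sum} if each agent's values add up to $1$. They are {\em unit-range} if her largest value is $1$ and her smallest is $0$. The next theorem matches Theorem~\ref{thm:probe} for every constant number of queries. It also shows that the number of queries in Theorem~\ref{thm:search} is asymptotically optimal.

\begin{theorem}\label{thm:lower}
Let $k\ge1$, let $m$ be sufficiently large, and let $\beta=(\ln\ln m)/k$. There is an impartial culture electorate with independent and identically distributed agents in which every mechanism that makes at most $k$ queries per agent has average distortion $\Omega(\beta/\log(2+\beta))$. The mechanism may be randomized and adaptive and may know the distribution. The valuations can be chosen to be unit-sum, or to be unit-range.
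\end{theorem}

\begin{proof}
We may assume that $\beta$ exceeds a large constant, since average distortion is always at least $1$. Let $n=\lfloor L\rfloor$, $R=\lfloor\beta/(4\ln\beta)\rfloor\ge2$, and $J=kR$. Then $(J+1)\ln R\le2kR\ln R\le\frac12\ln L$. For $j=1,\dots,J+1$, define
$$y_j=L^{1/4}R^j\le L^{3/4}\qquad\text{and}\qquad r_j=\lfloor me^{-y_j}\rfloor\ge me^{-2y_j}.$$
For $1\le j\le J$, {\em upper block} $j$ consists of the positions $r_{j+1}+1,\dots,r_j$. We split the positions $r_1+1,\dots,m-1$ into $J$ consecutive {\em lower blocks}, each of size at least $m/(2J)$, and number them $J,J-1,\dots,1$ from the top.

Each agent $i$ has independent bits $\xi_{i1},\dots,\xi_{iJ}$ with $\Pr[\xi_{ij}=1]=\rho_j=1/(4Jy_j)$. Her sorted values are:
\begin{itemize}
\item $y_{J+1}$ at positions $1,\dots,r_{J+1}$, and $0$ at position $m$;
\item on upper block $j$, the value $y_j$ if $\xi_{ij}=0$ and $y_{j+1}$ if $\xi_{ij}=1$;
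\item on lower block $j$, the value $j/J-\xi_{ij}\Delta_j$, where $\Delta_j$ is $(y_{j+1}-y_j)(r_j-r_{j+1})$ divided by the size of lower block $j$.
\end{itemize}
Since $J\le\log_2L$, we have $\Delta_j\le2JLe^{-L^{1/4}}\le1/J$. So the values are non-negative and non-increasing. Their sum, maximum, and minimum do not depend on the bits, and the minimum is $0$. Scaling by a constant thus makes them unit-sum, or unit-range, without changing the distortion.

We first bound $\ALG$ from above. For every alternative $a$,
\begin{equation}\label{eq:value}
\val_i(a)\le1+\ln\frac{m}{\pos_i(a)}+\sum_j\xi_{ij}\,y_{j+1}\one\{\pos_i(a)\text{ is in upper block }j\}.
\end{equation}
We have $\E[(m/\pos_i(a))^{1/2}]\le2$. Lemma~\ref{lem:mgf} with $\theta=1/2$ then shows that the logarithmic terms contribute at most $2(L+n)$ to $\ALG$.

The answer to a query depends on at most one bit, and we may assume that this bit is revealed. Given the profile, the mechanism's random bits, and all previous answers, the unrevealed bits have their prior distribution. Note that $\rho_jy_{j+1}=R/(4J)=1/(4k)$. At most $kn$ bits are revealed, so the expected sum of $\xi_{ij}y_{j+1}$ over the revealed bits is at most $n/4$. The winner lies in at most one upper block of each agent, so the unrevealed bits contribute at most another $n/4$ in expectation. By (\ref{eq:value}),
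$$\ALG\le n+2(L+n)+n/2\le6L.$$

We now bound $\OPT$ from below. Let $j(i)$ be the largest $j$ with $\xi_{ij}=1$. Let $C_i=y_{j(i)}$, or $C_i=0$ if all bits of agent $i$ are $0$. As $\sum_j\rho_j\le1/4$ and $\sum_j\rho_jy_j=1/4$, we have $3/16\le\E[C_i]\le1/4$. The sum $C=\sum_iC_i$ has variance at most $nL^{3/4}/4=o(n^2)$. Hence $n/8\le C\le n/2$ with probability at least $1/2$.

Fix bits for which this holds. An agent with $C_i>0$ has value at least $RC_i$ for each of her top $r_{j(i)}$ alternatives. The product of $r_{j(i)}/m$ over these agents is at least $e^{-2C}\ge1/m$. By Lemma~\ref{lem:collision}, with probability at least $1/2$ some alternative lies in all these top sets. Its social welfare is at least $RC\ge Rn/8$. Therefore $\OPT\ge Rn/32$, and $\OPT/\ALG\ge R/200$.
\end{proof}

\section{Discussion and open problems}
For independent and identically distributed values, one query per agent gives constant average distortion, whatever the distribution and whether or not it is known. We do not claim that the constants $3/2$ and $25$, or the rate in Theorem~\ref{thm:k}, are optimal. Finding the best constants remains open. So does the extension, suggested by \citet{CF23}, in which the distribution depends on the alternative. In that model, the rankings are no longer uniformly random.

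For arbitrary impartial culture electorates, our bounds are tight at both ends: for a constant number of queries, and for constant average distortion. We have not determined the tradeoff in between. Our mechanisms for this setting are randomized, and it would be interesting to find deterministic ones with the same guarantees.

\appendix

\section{Proofs of Lemmas~\ref{lem:positional}, \ref{lem:mgf}, and \ref{lem:collision}}\label{app:tools}
\begin{proof}[Proof of Lemma~\ref{lem:positional}]
Implied values never exceed true values, so $\ALG\ge\IMP$. Now fix the sorted values, the random bits, and the rankings of all agents except $i$. Her implied value is then a fixed non-increasing function of the position. Consider a ranking of hers in which the winner is at position $r+1$, and swap the alternatives at positions $r$ and $r+1$. The implied welfare of the winner does not decrease, and that of no other alternative increases. So the winner is unchanged. This map is injective, and hence $\Pr[\pos_i(w)=r]$ is non-increasing in $r$. Since $x_i(r)$ is non-increasing too, the conditional expectation of $\val_i(w)$ is at least $\frac1m\sum_rx_i(r)$. Taking expectations and summing over $i$ gives $\ALG\ge\AVG$.
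\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mgf}]
By Jensen's inequality and $z\le e^{z-1}$, we have
$\exp(\theta\E[\max_a\sum_iZ_{ia}])\le\sum_a\prod_i\E[e^{\theta Z_{ia}}]\le me^B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collision}]
Two events are non-positively correlated if and only if their complements are. So, for $a\ne b$, the events $a\notin S_i$ and $b\notin S_i$ are non-positively correlated. By independence, so are the events that $a$ and $b$ are missed by a block, and hence the events that they are covered by it. The blocks are independent. Therefore, the number $Z$ of alternatives covered by all blocks has $\E[Z]=\lambda$ and $\E[Z^2]\le\lambda+\lambda^2$. The Cauchy--Schwarz inequality gives $\Pr[Z>0]\ge\lambda/(1+\lambda)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:third}}\label{app:third}
We use an inequality of \citet{G62}. If $M$ and $M'$ are independent copies of a random variable with values in $\{0,\dots,m\}$, then
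\begin{equation}\label{eq:gini}
\sum_{r=1}^m\Pr[M\ge r]\Pr[M<r]=\E[(M-M')_+]\le\sqrt{\Var(M)/3}.
\end{equation}
To see this, write $M=\psi(U)$ with $\psi$ non-decreasing and $U$ uniform on $[0,1]$. The middle term equals $\E[\max\{M,M'\}]-\E[M]=\E[\psi(U)(2U-1)]$, and $2U-1$ has mean $0$ and variance $1/3$. Now apply the Cauchy--Schwarz inequality.

The variable $H$ is binomial with mean $\lambda=mq$. Let $\pi=\Pr[H\ge1]$, and let $M$ have the distribution of $H$ conditioned on $H\ge1$. By symmetry among the alternatives,
$$\lambda\E[\phi\mid X_a>t]=\E\Big[\sum_{r=1}^m\one\{H\ge r\}f(r,x(1))\Big]=\sum_{r=1}^m\E\big[(1-f(r,x(1)))\,f(r,x(1))\big].$$
The last integrand vanishes unless $x(1)>t$, that is, unless $H\ge1$. By the concavity of $z(1-z)$ and (\ref{eq:gini}),
\begin{equation}\label{eq:phi}
\lambda\E[\phi\mid X_a>t]\le\pi\sum_{r=1}^m\Pr[M\ge r]\Pr[M<r]\le\pi\sqrt{\Var(M)/3}.
\end{equation}

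Let $y=\lambda/(1-q)$. We have $\E[M]=\lambda/\pi$ and $\E[M^2]=(\lambda(1-q)+\lambda^2)/\pi$. Also, $\Pr[H=1]=y(1-q)^m=y(1-\pi)$. Hence
$$\frac{\Var(M)}{\E[M]^2}=\frac\pi y-(1-\pi)=\frac{\Pr[H\ge2]}{y}=\frac{1-(1-q)^m(1+y)}{y}\le\frac{1-e^{-y}(1+y)}{y},$$
where we used $1-q\ge e^{-q/(1-q)}$. The right-hand side is at most $1/3$. Indeed, this is equivalent to $(3-y)e^y\le3+3y$, which follows from
$$(3-y)e^y=\sum_{j\ge0}\frac{(3-j)y^j}{j!}\le3+2y+y\Big(\frac y2-\frac{y^3}{24}\Big)$$
and from $y/2-y^3/24\le2/3$ for $y\ge0$. So the right-hand side of (\ref{eq:phi}) is at most $\pi\E[M]/3=\lambda/3$. \qed

\section{Proof of Theorem~\ref{thm:k}}\label{app:k}
We may assume that $4\le k\le m/2$. Theorem~\ref{thm:known} covers bounded $k$, the case $k\ge m$ is trivial, and for $m/2<k<m$ we can use only the first $\lfloor k/2\rfloor$ answers. We keep the reduction to finite support and the notation from the proof of Theorem~\ref{thm:known}.

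Let $T$ be the largest point of the support with $\Pr[X_a\ge T]\ge k/(2m)$, and let $u=\Pr[X_a>T]<k/(2m)$. Let $\G$ consist of the ranking and the numbers $\max\{x(r),T\}$ for $r\le k$. We show that $\G$ is $\delta$-accurate for $\delta=8/k+2/\sqrt{3k}$. Lemma~\ref{lem:hybrid} then proves the theorem.

Fix $c$, $a$, and $t$, and condition on $U_a<q$. Let $B=\{b\ne a:U_b<u\}$. By Chebyshev's inequality, $\Pr[|B|\ge k-1]\le(k/2)/(k/2-1)^2\le8/k$. The indicator of this event is non-increasing in each $U_b$ with $b\ne a$, and does not depend on $U_a$. By Harris's inequality, the event contributes at most $\frac8k\Pr[a^*=a\mid U_a<q]$ to the left-hand side of (\ref{eq:accurate}).

Now condition also on a set $B$ with $|B|\le k-2$, and on the variables $U_b$ for $b\in B$. The other $U_b$ with $b\ne a$ are independent and uniform on $[u,1)$. Fewer than $k$ values exceed $T$, so $\G$ reveals all of them and shows that the rest are at most $T$. In particular, $\phi=0$ if $U_a<u$. We may thus assume that $t<T$, which gives $q\ge k/(2m)$.

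Let $m'=m-|B|\ge m/2$ and $q'=(q-u)/(1-u)$, and let $H'$ be binomial with parameters $m'$ and $q'$. If $U_a\ge u$, then $\phi=\Pr[H'<r']$, where $r'$ is the rank of $a$ among the alternatives outside $B$. So $\phi$ is non-decreasing in $U_a$ and non-increasing in the other unconditioned variables. By Harris's inequality, it is non-positively correlated with $\one\{a^*=a\}$. By symmetry and (\ref{eq:gini}), its conditional mean is
$$\frac{1-u}{q}\cdot\frac1{m'}\sum_{r=1}^{m'}\Pr[H'\ge r]\Pr[H'<r]\le\frac{1-u}{q}\sqrt{\frac{q'}{3m'}}\le\frac1{\sqrt{3m'q}}\le\frac2{\sqrt{3k}}.$$
Averaging over the conditioning and adding the two contributions proves (\ref{eq:accurate}). \qed

\end{document}
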